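\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fd}{fd}

\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A regular Noetherian algebra which is nowhere smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write down a finitely presented Noetherian domain over $\C$ which has finite global dimension but is not homologically smooth. No Ore localisation of it is smooth either, so Noetherian domains in characteristic zero need not be generically smooth.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic $0$. Two basic facts about a finitely generated commutative domain over $k$ are that it is smooth as soon as it is regular, and that in any case it becomes smooth after a localisation. We will show that both statements fail for non-commutative Noetherian domains, even finitely presented ones.

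As usual, the role of regularity is played by finite global dimension. For smoothness we use the following standard notion, commonly attributed to Kontsevich.

\begin{defn}
A $k$-algebra $A$ is \emph{(homologically) smooth} if it has a finite resolution by finitely generated projective modules over $A^e=A\otimes_kA^{op}$.
\end{defn}

A smooth algebra has finite global dimension, and the problem is to decide whether the converse holds for finitely generated Noetherian algebras. It does hold for connected graded algebras. It also holds, over an algebraically closed field, for algebras which are finite modules over their centres \cite[Lem.~4.2]{SVdB}.

Counterexamples are easy to find if either finiteness hypothesis is dropped. One can take a field of infinite transcendence degree, or the group algebra of Stallings' group \cite{Stallings}, which is finitely presented and of finite cohomological dimension but not of type $FP_3$. Over imperfect fields the converse fails because of inseparability, and there Resco and Small \cite{RS} found finitely generated Noetherian algebras which behave badly even under extension of scalars. None of this says what happens for a finitely generated Noetherian algebra over $\C$, and as far as we know that case has been open. Here is our answer.

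\begin{thm}\label{main}
Suppose that $c\in k$ is transcendental over $\Q$. Let $A$ be the $k$-algebra generated by $h,x,s,t$ and their inverses, subject to the relations
\begin{gather*}
st=ts,\qquad sh=2hs,\qquad th=3ht,\qquad xh=hx,\\
txt^{-1}=x\,(sxs^{-1}),\qquad x\,(sxs^{-1})=(h-1)(ch-1)^2\,(sxs^{-1})\,x .
\end{gather*}
\begin{enumerate}
\item $A$ is a left and right Noetherian domain. In fact $A\otimes_kC$ is Noetherian for every commutative Noetherian $k$-algebra $C$.
\item $A$ has global dimension at most $5$.
\item $A$ has infinite flat dimension over $A^e$. In particular $A$ is not smooth, and $A\otimes_kA^{op}$ has infinite global dimension.
\end{enumerate}
\end{thm}

For instance we may take $k=\C$ and $c=\pi$. Part (1) says that $A$ is strongly Noetherian in the sense of \cite{ASZ}. The theorem applies equally over any extension field of $k$, so the global dimension of $A$ stays finite under every extension of scalars.

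The failure of smoothness is not confined to some `singular locus'. Being a Noetherian domain, $A$ has a division ring of fractions $D$, and the obstruction is already visible there.

\begin{thm}\label{generic}
Let $A'$ be any Ore domain over $k$ whose division ring of fractions is $D$, for example an Ore localisation of $A$. Then $A'$ has infinite flat dimension over $(A')^e$, so it is not smooth.
\end{thm}

The weak global dimension of $D^e$ is one of the standard substitutes for the transcendence degree of a division algebra, see \cite{Stafford}. So in this sense a finitely presented Noetherian domain can have infinite transcendence degree.

The construction draws on two older ideas. The first is Baumslag's finitely presented metabelian group \cite{Baumslag}, whose derived subgroup is free abelian of infinite rank. His presentation is what remains of ours on forgetting $h$ and the factor $(h-1)(ch-1)^2$. The second is the discovery of McConnell and Pettit \cite{MP} that a quantum torus with generic parameters is hereditary, however large its finite rank; Brookes \cite{Brookes} later computed the global dimension for arbitrary parameters. Our observation is that the derived subgroup of Baumslag's group carries an equivariant generic twist, provided the parameters are functions of a variable $h$ which the group is allowed to move. We then have to control what happens at \emph{every} value of $h$. This dictates the choice of the polynomial $(h-1)(ch-1)^2$.

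The transcendental $c$ is needed in that last step, and we do not know whether there is a finitely presented example over $\overline\Q$. We also do not know whether there is an example with $A^e$ Noetherian.

\section{Proof of theorems}\label{sec:proofs}

Modules are left modules unless we say otherwise, and $\fd$ denotes flat dimension. We will freely use the following standard facts from \cite[Chs.~1, 2, 7]{MR}. A skew Laurent extension preserves the properties of being a domain and of being Noetherian, and raises the global dimension by at most $1$. A Noetherian domain is an Ore domain. For a Noetherian ring the global dimension equals the weak global dimension.

\begin{defn}
Let $R$ be a commutative ring, $M$ a free abelian group, and $\omega\colon\Lambda^2M\to R^\times$ a homomorphism. A \emph{quantum torus} with these data is an $M$-graded $R$-algebra $T=\bigoplus_{a\in M}Rx^a$, in which $R$ is central and each $x^a$ is a unit, such that
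\[
x^ax^b=\omega(a\wedge b)\,x^bx^a .
\]
For a subgroup $N\subset M$ we put $T_N=\bigoplus_{a\in N}Rx^a$.
\end{defn}

Note that $T$ is free over $T_N$ on both sides. If $N$ has finite rank then $T_N$ is an iterated skew Laurent extension of $R$. When $M$ has infinite rank $T$ is usually not Noetherian, and our main tool is the following exception.

\begin{prop}\label{torus}
Let $T$ be a quantum torus over a field $L$, with $M$ of arbitrary rank. If $\ker\omega\subset\Lambda^2M$ has rank at most $1$, then $T$ is left and right Noetherian, of global dimension at most $2$.
\end{prop}

The bound on the weak global dimension could also be read off from \cite{Brookes}, but it comes out of the same argument as the Noetherian property.

We need one more piece of notation. If $B\subset M$ has finite rank then $T_B$ is a Noetherian domain, and we write $D_B$ for its division ring of fractions. The set $T_B\setminus 0$ is stable under conjugation by every $x^a$. Taking common denominators shows that it is a two-sided Ore set in $T_N$ for any $N\supset B$. We denote the localisation by
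\[
D_B[N]=\bigoplus_{a\in N/B}D_Bx^a .
\]

\begin{proof}[Proof of Proposition \ref{torus}]
The lemmas we quote are proved in Section \ref{sec:lemmas}. Since $T^{op}$ satisfies the same hypothesis, it is enough to treat left modules. Fix a basis of $M$. Throughout the proof $N$ is a subgroup spanned by finitely many basis vectors, large enough that $\ker\omega\subset\Lambda^2N$. The algebra $T$ is the directed union of these $T_N$.

\begin{enumerate}
\item \emph{$T$ has weak global dimension at most $2$.}

As $\Tor$ commutes with directed colimits, we need only bound the global dimension $g$ of $T_N$, which is finite. Every finitely generated $T_N$-module has a finite filtration whose subquotients are modules $S_0$ as in Lemma \ref{good}. So one such $S_0$ has flat dimension $g$. It embeds in a $D_B[N]$-module $V$ which is finite-dimensional over $D_B$, where $B$ is spanned by basis vectors. The functors $\Tor_g^{T_N}(X,-)$ are left exact, so $V$ also has flat dimension $g$ over $T_N$.

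Let $r$ be the rank of $N/B$. The ring $D_B[N]$ is flat over $T_N$, and is an $r$-fold skew Laurent extension of a division ring. Hence $g\le r$.

Now apply Lemma \ref{det} to the action of $x^e$ and $x^{e'}$ on $V$, for basis vectors $e\ne e'$ of $N$ outside $B$. It shows that the image of $\ker\omega$ in $\Lambda^2(M/B)$ contains a non-zero multiple of $e\wedge e'$. Therefore $\binom r2\le1$, and $r\le2$.

\item \emph{Let $B\subsetneq N$ be spanned by basis vectors, and let $V$ be a simple $D_B[N]$-module of finite dimension $d$ over $D_B$. Then $D_B[M]\otimes_{D_B[N]}V$ is a simple $D_B[M]$-module.}

This module is the direct sum of the simple $D_B[N]$-modules $x^a\otimes V$ for $a\in M/N$, which the monomials permute transitively. So it suffices to show that these summands are pairwise non-isomorphic.

If they are not, there is an isomorphism $\phi\colon x^m\otimes V\to V$ with $m\notin N$. The bijection $Y(v)=\phi(x^m\otimes v)$ satisfies
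\[
Y(uv)=x^mu(x^m)^{-1}Y(v)\qquad\text{for all }u\in D_B[N].
\]
Choose a basis vector $e$ of $N$ outside $B$, and let $Z$ be the action of $x^e$ on $V$. Then $YZ=\omega(m\wedge e)ZY$, so Lemma \ref{det} gives
\[
d\,(m\wedge e)\in\ker\omega+B\wedge M\subset\Lambda^2N+B\wedge M .
\]
This is false, because $m$ involves a basis vector outside $N$ and $e\notin B$.

\item \emph{If $S$ is a finitely generated torsion $T_N$-module, then $T\otimes S$ is a Noetherian $T$-module.}

Here tensor products are over $T_N$. By Noetherian induction we may assume that $S\neq0$ and that the claim holds for all proper quotients of $S$. Take $S_0\subset S$, $B$ and $V$ from Lemma \ref{good}. Since $S$ is torsion, $B\ne N$.

The module $T\otimes S_0=\bigoplus_{a\in M/N}x^a\otimes S_0$ is torsion-free over $T_B$, and its localisation at $T_B\setminus0$ is simple by (2). So if $W\subset T\otimes S_0$ is a non-zero submodule, the quotient by $W$ is $T_B$-torsion. In particular $S_1=W\cap S_0$ is non-zero. Then $(T\otimes S_0)/W$ is a subquotient of $T\otimes(S/S_1)$, and so is Noetherian.

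Thus every proper quotient of $T\otimes S_0$ is Noetherian, and hence so is $T\otimes S_0$. As $T\otimes(S/S_0)$ is Noetherian too, the claim follows.

\item \emph{$T$ is left Noetherian.}

Any non-zero $f\in T$ lies in some $T_N$. The module $T_N/T_Nf$ is torsion because $T_N$ is an Ore domain, so $T/Tf$ is Noetherian by (3). Hence every proper quotient of the left module $T$ is Noetherian.\qedhere
\end{enumerate}
\end{proof}

We now build the quantum torus which sits inside $A$. Put $q=(h-1)(ch-1)^2$, and set
\[
R=k\big[h^{\pm1},\ q(2^m3^nh)^{-1}: m,n\in\Z\big],\qquad M=\Z\big[z^{\pm1},(1+z)^{-1}\big].
\]
The ring $R$ is a principal ideal domain with commuting automorphisms $\sigma(h)=2h$ and $\tau(h)=3h$. These make $R^\times$ a module over $\Z[\sigma^{\pm1},\tau^{\pm1}]$, and we write the action exponentially. The additive group $M$ is free: by partial fractions it has the basis $z^i$ ($i\in\Z$), $(1+z)^{-j}$ ($j\ge1$).

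Write $M\otimes M$ as a localisation of $\Z[z_1,z_2]$. Its subring of symmetric elements is the Laurent polynomial ring in $z_1z_2$ and $(1+z_1)(1+z_2)$. We identify these two elements with $\sigma$ and $\tau$ respectively. Then
\[
\langle a,b\rangle=\frac{a(z_1)b(z_2)-a(z_2)b(z_1)}{z_2-z_1}
\]
defines a homomorphism $\Lambda^2M\to\Z[\sigma^{\pm1},\tau^{\pm1}]$. It is \emph{injective}, because $M$ is free. We define
\[
\omega(a\wedge b)=q^{\langle a,b\rangle}\in R^\times .
\]
By construction $\omega(1\wedge z)=q$, and
\begin{equation}\label{equivariance}
\omega(za\wedge zb)=\sigma\big(\omega(a\wedge b)\big),\qquad
\omega\big((1+z)a\wedge(1+z)b\big)=\tau\big(\omega(a\wedge b)\big).
\end{equation}

Let $T^\circ$ be the $R$-algebra with generators $x_i^{\pm1}$ ($i\in\Z$) and relations
\[
x_ix_j=q_{i,j}\,x_jx_i,\qquad q_{i,j}=\omega(z^i\wedge z^j).
\]
It is a quantum torus on $\Z[z^{\pm1}]$, with $x_i$ in degree $z^i$. By \eqref{equivariance} we may extend $\sigma$ and $\tau$ to $T^\circ$ by
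\[
\sigma(x_i)=x_{i+1},\qquad\tau(x_i)=x_ix_{i+1}.
\]
These extensions commute, and $\sigma$ is an automorphism. The map $\tau$ sends the component of degree $a$ bijectively to the component of degree $(1+z)a$. So the direct limit
\[
T=\varinjlim\big(T^\circ\xrightarrow{\tau}T^\circ\xrightarrow{\tau}\cdots\big)=\bigcup_{n\geq 0}\tau^{-n}(T^\circ)
\]
is $M$-graded, and $\sigma,\tau$ act on it as commuting automorphisms. Using \eqref{equivariance} once more, $T$ is a quantum torus with data $(R,M,\omega)$.

The next lemma is Baumslag's argument \cite{Baumslag}, carried out with coefficients.

\begin{lem}\label{presentation}
The algebra $A$ is isomorphic to the skew group ring $T[s^{\pm1},t^{\pm1};\sigma,\tau]$.
\end{lem}
\begin{proof}
The relations of $A$ hold in the skew group ring with $x=x_0$. The resulting map from $A$ is surjective, since $q^{-1}=x_1x_0x_1^{-1}x_0^{-1}$ and the image is stable under $\sigma^{\pm1}$ and $\tau^{\pm1}$. We construct a left inverse.

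In $A$ the element $q$ is a commutator of units. So it is a unit, and so are its conjugates $q(2^m3^nh)$. This gives a map $R\to A$ under which $\sigma$ and $\tau$ become conjugation by $s$ and $t$. Put $x_i=s^ixs^{-i}\in A$. These elements commute with the image of $R$, and $tx_it^{-1}=x_ix_{i+1}$.

We claim that $x_ix_j=q_{i,j}x_jx_i$ in $A$. This holds for $|j-i|\le1$, by conjugating the last defining relation by powers of $s$. Suppose that it holds for $|j-i|\le n$, where $n\geq1$. Conjugating the relation between $x_0$ and $x_n$ by $t$, and using \eqref{equivariance}, we get
\[
x_0x_1x_nx_{n+1}=q_{0,n}\,q_{0,n+1}\,q_{1,n}\,q_{1,n+1}\;x_nx_{n+1}x_0x_1 .
\]
By the inductive hypothesis the left-hand side equals $q_{0,n}q_{1,n}q_{1,n+1}\,x_nx_0x_{n+1}x_1$. Cancelling units leaves $x_0x_{n+1}=q_{0,n+1}x_{n+1}x_0$, and conjugating by powers of $s$ completes the induction.

We therefore have a map $\psi\colon T^\circ\to A$ under which $\sigma$ and $\tau$ become conjugation by $s$ and $t$. It extends to $T$ by $\psi(\tau^{-n}u)=t^{-n}\psi(u)t^n$, and then to the skew group ring. This is the required left inverse.
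\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts (1) and (2)]
Let $R\to L$ be any homomorphism to a field, and let $\lambda\ne0$ be the image of $h$. For $P=\sum P_{m,n}\sigma^m\tau^n$ put
\begin{equation}\label{fP}
f_P(w)=\prod_{m,n}(2^m3^nw-1)^{P_{m,n}}\in\Q(w).
\end{equation}
The image of $q^P$ in $L$ is $f_P(\lambda)f_P(c\lambda)^2$. Since $\langle-,-\rangle$ is injective on $\Lambda^2M$, Lemma \ref{rank} shows that the kernel of $\Lambda^2M\to L^\times$ has rank at most $1$. So by Proposition \ref{torus}, \emph{every} fibre $T\otimes_RL$ is Noetherian of global dimension at most $2$.

Now let $C$ be a commutative Noetherian $k$-algebra. Then $T\otimes_kC$ is a quantum torus over the Noetherian ring $R\otimes_kC$, and its fibres are among those just considered. It is Noetherian by Lemma \ref{fibres}. By Lemma \ref{presentation} the algebra $A\otimes_kC$ is obtained from it by two skew Laurent extensions, so it is Noetherian as well. The ring $T$ is a directed union of domains, so $A$ is a domain. This proves (1).

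By Lemma \ref{pid} the Noetherian ring $T$ has global dimension at most $3$, which gives (2).
\end{proof}

Part (3) is the case $A'=A$ of Theorem \ref{generic}.

\begin{proof}[Proof of Theorem \ref{generic}]
Fix $n$, and let $U\subset T$ be the subalgebra generated by $R$ and $x_1^{\pm1},\dots,x_n^{\pm1}$. It is a Noetherian domain and $D$ contains its division ring of fractions. So $D$ is flat over $U$ on both sides, and $D^e$ is flat over $U^e$. Therefore
\[
\Tor^{D^e}_{n+1}(D,\,D^e\otimes_{U^e}U)=\Tor^{U^e}_{n+1}(D,U),
\]
and this is non-zero by Lemma \ref{volume}. As $n$ was arbitrary, $D$ has infinite flat dimension over $D^e$.

Finally, $D^e$ is flat over $(A')^e$, and $D^e\otimes_{(A')^e}A'=D\otimes_{A'}D=D$. A finite flat bimodule resolution of $A'$ would thus induce one of $D$, so none exists.
\end{proof}

\section{Technical lemmas}\label{sec:lemmas}

It remains to supply six lemmas. In the first two, $T$ is a quantum torus over a field $L$. Their method, which is to localise until a module becomes finite-dimensional over a division ring and then take determinants, comes from the theory of finite rank quantum tori begun in \cite{MP}.

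\begin{lem}\label{good}
Let $N\subset M$ be a subgroup with a chosen finite basis, and let $S$ be a non-zero $T_N$-module. There is a non-zero submodule $S_0\subset S$, and a subgroup $B\subset N$ spanned by basis vectors, such that:
\begin{itemize}
\item $S_0$ is torsion-free over $T_B$;
\item $V=D_B[N]\otimes_{T_N}S_0$ is a simple $D_B[N]$-module, finite-dimensional over $D_B$.
\end{itemize}
\end{lem}
\begin{proof}
For a non-zero submodule $S_0$, let $\mathcal B(S_0)$ be the finite set of subgroups $B\subset N$, spanned by basis vectors, for which $S_0$ is not $T_B$-torsion. It contains $0$. Choose $S_0$ with $\mathcal B(S_0)$ minimal. Every non-zero submodule of $S_0$ then gives the same set, so we may assume that $S_0$ is generated by one element $v$.

Let $B$ be maximal in $\mathcal B(S_0)$. By the Ore condition, the $T_B$-torsion elements of $S_0$ form a $T_N$-submodule. It must be zero, by the minimality of $\mathcal B(S_0)$.

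Let $e_1,\dots,e_r$ be the basis vectors outside $B$. By the maximality of $B$, every element of $V$ is killed by a non-zero element of the skew Laurent ring $D_B[B+\Z e_j]$. So over this ring it generates a finite-dimensional $D_B$-space. Put
\[
W_0=D_Bv,\qquad W_j=D_B[B+\Z e_j]\,W_{j-1}.
\]
Each $W_j$ is finite-dimensional. Since monomials commute up to scalars, $W_j$ is stable under $(x^{e_1})^{\pm1},\dots,(x^{e_j})^{\pm1}$. Hence $V=W_r$ is finite-dimensional.

To make $V$ simple, choose a simple submodule $V'\subset V$ and replace $S_0$ by $S_0\cap V'$, whose localisation is $V'$.
\end{proof}

Write $\theta_a$ for conjugation by $x^a$.

\begin{lem}\label{det}
Let $B\subset M$ have finite rank, let $a,b\in M$, and let $V$ be a $D_B$-vector space of finite dimension $d\ge1$. Suppose that $Y,Z\colon V\to V$ are additive bijections, semilinear for $\theta_a$ and $\theta_b$ respectively, and that $YZ=\omega(a\wedge b)ZY$. Then
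\[
d\,(a\wedge b)\in\ker\omega+B\wedge M .
\]
\end{lem}
\begin{proof}
Let $G$ be the group of non-zero homogeneous elements of $T_B$, and put $\overline G=G/\omega(B\wedge M)$. This group is abelian, every $\theta_m$ acts trivially on it, and it contains $L^\times/\omega(B\wedge M)$.

Choose a translation-invariant total order on $B$. Taking leading terms is a multiplicative map $T_B\setminus0\to\overline G$, so it extends to a homomorphism $D_B^\times\to\overline G$. Composing with the Dieudonn\'e determinant gives a homomorphism
\[
\nu\colon GL_d(D_B)\to\overline G .
\]
It sends a scalar $\mu\in L^\times$ to $\mu^d$, and it is unchanged when we apply any $\theta_m$ to the entries of a matrix.

Choose a basis $(v_i)$ of $V$, and define invertible matrices by $Yv_i=\sum_j\mathsf Y_{ij}v_j$ and $Zv_i=\sum_j\mathsf Z_{ij}v_j$. The hypothesis reads
\[
\theta_a(\mathsf Z)\,\mathsf Y=\omega(a\wedge b)\,\theta_b(\mathsf Y)\,\mathsf Z .
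\]
Applying $\nu$ gives $\omega(a\wedge b)^d\in\omega(B\wedge M)$, which is the claim.
\end{proof}

The next lemma is the only place where the transcendence of $c$ and the exponent $2$ in $q$ are used. The functions $f_P$ are those of \eqref{fP}.

\begin{lem}\label{rank}
Let $L$ be a field of characteristic $0$. Let $u,v\in L^\times$ be elements, neither of the form $2^m3^n$, such that $v/u$ is transcendental over $\Q$. Then the group
\[
K=\big\{P\in\Z[\sigma^{\pm1},\tau^{\pm1}] : f_P(u)f_P(v)^2=1\big\}
\]
has rank at most $1$.
\end{lem}
\begin{proof}
Suppose that $0\ne P\in K$. The numbers $2^m3^n$ are distinct, so $f_P$ is not constant. At least one of $u,v$ is transcendental. The relation $f_P(u)=f_P(v)^{-2}$ then shows that both are, and that $F=\Q(u,v)$ has transcendence degree $1$.

For a transcendental $w\in F$ put $\deg w=[F:\Q(w)]$. If $f$ is a non-constant rational function over $\Q$ then $\deg f(w)=\deg f\cdot\deg w$. So our relation gives
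\[
\deg u=2\deg v .
\]

Let $\partial$ be a non-zero derivation of $F$; then $\partial u$ and $\partial v$ are non-zero. The logarithmic derivative of $f_P$ is
\[
\ell_P(w)=\sum_{m,n}\frac{P_{m,n}}{w-2^{-m}3^{-n}},
\]
and differentiating the relation gives $\ell_P(u)\,\partial u=-2\ell_P(v)\,\partial v$.

If $P'\in K$ were linearly independent of $P$, the same equation would hold for $P'$. The function $\rho=\ell_P/\ell_{P'}$ would then satisfy $\rho(u)=\rho(v)$. Comparing residues shows that $\rho$ is not constant. Hence $\deg u=\deg v$, a contradiction.
\end{proof}

We pass from the fibres to the whole family with the following two lemmas.

\begin{lem}\label{fibres}
Let $T$ be a quantum torus over a Noetherian ring $R$. If $T\otimes_Rk(\mathfrak p)$ is left Noetherian for the residue field $k(\mathfrak p)$ of every prime $\mathfrak p\subset R$, then $T$ is left Noetherian. The same holds on the right.
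\end{lem}
\begin{proof}
Suppose not. Dividing $R$ by an ideal which is maximal among those giving a counterexample, we may assume that $T/rT$ is Noetherian for all non-zero $r\in R$. Then $R$ is a domain: if $rr'=0$ with $r,r'\ne0$, then $T/rT$ is Noetherian and so is $rT$, being a quotient of $T/r'T$.

Let $I\subset T$ be a left ideal. The generic fibre is Noetherian, so there is a finitely generated left ideal $J\subset I$ with $I/J$ torsion over $R$. Write $J=TJ_N$, where $N$ has finite rank and $J_N$ is a left ideal of the Noetherian ring $T_N$. The $R$-torsion submodule $W\subset T_N/J_N$ is finitely generated over $T_N$, so it is killed by a single non-zero $r\in R$.

Now $T/J=\bigoplus_{a\in M/N}x^a\otimes(T_N/J_N)$, so its $R$-torsion submodule is $T\otimes_{T_N}W$. This is a finitely generated module over the Noetherian ring $T/rT$, and it contains $I/J$. Hence $I$ is finitely generated. So $T$ is left Noetherian after all.
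\end{proof}

\begin{lem}\label{pid}
Let $T$ be a quantum torus over a principal ideal domain $R$. If every fibre $T\otimes_Rk(\mathfrak p)$ has weak global dimension at most $g$, then $T$ has weak global dimension at most $g+1$.
\end{lem}
\begin{proof}
If a $T$-module $X$ is killed by a prime element $p\in R$, then
\[
\fd_TX\le\fd_{T/pT}X+\fd_T(T/pT)\le g+1 .
\]
Taking extensions and directed unions gives the same bound for every $R$-torsion module.

If $X$ is torsion-free over $R$, it embeds with torsion cokernel in $X'=X\otimes_R\operatorname{Frac}(R)$. The generic fibre is flat over $T$, so $\fd_TX'\le g$, and hence $\fd_TX\le g$. A general module is an extension of a torsion-free module by a torsion module.
\end{proof}

Our last lemma produces a non-zero Hochschild class in top degree. It plays the part of the volume form $dh\wedge d\log x_1\wedge\dots\wedge d\log x_n$.

\begin{lem}\label{volume}
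Let $R$ be a localisation of $k[h]$, and let $U$ be a quantum torus over $R$ on $\Z^n$. Then $\Tor^{U^e}_{n+1}(W,U)\ne0$ for every $k$-algebra $W$ containing $U$.
\end{lem}
\begin{proof}
We view $W$ as a right $U^e$-module by $w\cdot(a\otimes b)=bwa$. The element $h\otimes1-1\otimes h$ is central in $U^e$. It is a non-zero-divisor, since $U^e$ is free over the domain $R\otimes_kR$. The quotient by it is $E=U\otimes_RU^{op}$. So $W\otimes^L_{U^e}E$ has homology only in degrees $0$ and $1$, and
\[
H_1=\{w\in W: hw=wh\}.
\]

Let $x_1,\dots,x_n$ be the monomials for a basis of $\Z^n$, and put $y_i=x_i\otimes x_i^{-1}\in E$. Then $y_iy_j=x_ix_j\otimes(x_ix_j)^{-1}$. Units of $R$ cancel in this expression, so the $y_i$ commute.

The monomials in the $y_i$ form a basis of $E$ as a left $U\otimes1$-module. Hence $E$ is a free right module over the Laurent polynomial ring $\Gamma=k[y_1^{\pm1},\dots,y_n^{\pm1}]$. Letting each $y_i$ act on $k$ as $1$, multiplication gives an isomorphism of $E$-modules $E\otimes_\Gamma k\cong U$. It follows that
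\[
W\otimes^L_{U^e}U\cong(W\otimes^L_{U^e}E)\otimes^L_\Gamma k .
\]
The Koszul resolution of $k$ has length $n$, so the homology in degree $n+1$ is
\[
\Tor_n^\Gamma(H_1,k)=\{w\in W : hw=wh\ \text{ and }\ x_i^{-1}wx_i=w\text{ for all }i\}.
\]
This contains $1$.
\end{proof}

\begin{thebibliography}{SVdB08}

\bibitem[ASZ99]{ASZ}
M.~Artin, L.~W.~Small and J.~J.~Zhang, \emph{Generic flatness for strongly Noetherian algebras}, J. Algebra \textbf{221} (1999), 579--610.

\bibitem[Bau72]{Baumslag}
G.~Baumslag, \emph{A finitely presented metabelian group with a free abelian derived group of infinite rank}, Proc. Amer. Math. Soc. \textbf{35} (1972), 61--62.

\bibitem[Bro00]{Brookes}
C.~J.~B.~Brookes, \emph{Crossed products and finitely presented groups}, J. Group Theory \textbf{3} (2000), 433--444.

\bibitem[MP88]{MP}
J.~C.~McConnell and J.~J.~Pettit, \emph{Crossed products and multiplicative analogues of Weyl algebras}, J. London Math. Soc. (2) \textbf{38} (1988), 47--55.

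\bibitem[MR01]{MR}
J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian rings}, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

\bibitem[RS93]{RS}
R.~Resco and L.~W.~Small, \emph{Affine Noetherian algebras and extensions of the base field}, Bull. London Math. Soc. \textbf{25} (1993), 549--552.

\bibitem[Sta63]{Stallings}
J.~Stallings, \emph{A finitely presented group whose 3-dimensional integral homology is not finitely generated}, Amer. J. Math. \textbf{85} (1963), 541--543.

\bibitem[Sta83]{Stafford}
J.~T.~Stafford, \emph{Dimensions of division rings}, Israel J. Math. \textbf{45} (1983), 33--40.

\bibitem[SVdB08]{SVdB}
J.~T.~Stafford and M.~Van den Bergh, \emph{Noncommutative resolutions and rational singularities}, Michigan Math. J. \textbf{57} (2008), 659--674.

\end{thebibliography}

\end{document}
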